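\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\diiv{\operatorname{div}}
\def\Tr{\operatorname{Trace}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\begin{document}

\title{Compensation for parabolic equations with a continuum of scales:
a proof by one energy estimate.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Owhadi and Zhang showed that, under a Cordes type condition, the solution of
a divergence form parabolic equation with $L^\infty$ coefficients has square
integrable second space derivatives and first time derivative once it is
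expressed in harmonic coordinates. We give a short direct proof. By Bessel's
inequality, their condition is a coercivity inequality for the plain
multiplier $-\Delta v$. One Galerkin estimate then does the work of the heat
equation theory, the renormalizing weight and the perturbation argument used
in earlier proofs. The constant is explicit. We also show that invertibility
of the coordinates, which the statement presupposes, is necessary, and that
the constant must involve the ellipticity of the medium.
\end{abstract}

\section{Introduction and main results}

Fix $T>0$ and a bounded convex open set $\Omega\subset\R^n$, and put
$\Omega_T:=\Omega\times(0,T)$. For $g\in L^2(\Omega_T)$ we study the problem
\begin{equation}\label{pde}
\begin{cases}
\partial_t u=\diiv(a\nabla u)+g &\text{in }\Omega_T,\\
u=0 &\text{on }\partial\Omega\times(0,T)\text{ and at }t=0.
\end{cases}
\end{equation}
The matrix $a(x,t)$ is symmetric, measurable and bounded, and the essential
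infimum $\lambda_{\min}(a)$ of its eigenvalues is positive. By the solution
of \eqref{pde} we mean the unique $u\in L^2(0,T;H^1_0(\Omega))$ such that
\begin{equation}\label{weak}
\int_{\Omega_T}\big(-u\,\partial_t\varphi+\nabla\varphi\cdot a\nabla u\big)
=\int_{\Omega_T}g\varphi
\qquad\text{for all }\varphi\in C_c^\infty(\Omega\times[0,T)).
\end{equation}
The homogenization method of Owhadi and Zhang \cite{OZ} rests on the fact that
$u$ gains regularity in suitable coordinates. Subsection \ref{comp} states
this theorem, subsection \ref{lit} compares our argument with earlier ones,
and subsection \ref{proof} contains the whole proof.

\subsection{Compensation phenomenon}\label{comp}

The harmonic coordinates $F=(F_1,\dots,F_n)$ satisfy
\begin{equation}\label{F}
\partial_tF_i=\diiv(a\nabla F_i)\ \text{ in }\Omega_T,\qquad
F_i-x_i\in L^2(0,T;H^1_0(\Omega)).
\end{equation}
In \cite{OZ} the initial value of $F$ is $a(\cdot,0)$-harmonic. That choice
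plays no role here.

\begin{Definition}
Set $\sigma_{ij}:=\nabla F_i\cdot a\nabla F_j$, that is,
$\sigma={}^t\nabla F\,a\,\nabla F$. Call $F$ \emph{invertible} if, for almost
every $t$, $F(\cdot,t)$ is a bijection between two subsets of $\Omega$ of full
measure. We write $v\circ F$ for $(x,t)\mapsto v(F(x,t),t)$, and
$\hat v:=v\circ F^{-1}$.
\end{Definition}

For matrices, $X:Y:=\sum_{i,j}X_{ij}Y_{ij}$ and $|X|^2:=X:X$. The norm and
inner product of $L^2(\Omega_T)$ are denoted by $\|\cdot\|$ and
$(\cdot,\cdot)$. As in \cite{OZ}, the space
$W^{2,2}_D:=H^2(\Omega)\cap H^1_0(\Omega)$ is normed by
$\|D^2v\|_{L^2(\Omega)}$.

\begin{Condition}\label{cordes}
There are constants $\delta>0$ and $\epsilon>0$ such that, almost everywhere
in $\Omega_T$, the matrix $M=\sigma$ satisfies
\begin{equation}\label{C}
(\delta\Tr[M]+1)^2\geq(n+\epsilon)\,(\delta^2|M|^2+1).
\end{equation}
\end{Condition}

This is condition 1.1 of \cite{OZ}. The result announced in the abstract of
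that paper, its theorem 1.6, is the following, here with an explicit constant.

\begin{Theorem}\label{main}
Under condition \ref{cordes}, and for invertible $F$, the function
$\hat u=u\circ F^{-1}$ lies in $L^2(0,T;W^{2,2}_D)$, its time derivative lies
in $L^2(\Omega_T)$, and
\begin{equation}\label{est}
\|D^2\hat u\|+\|\partial_t\hat u\|
\leq\Big(1+\frac{1+2\delta}{\epsilon}\Big)\|\hat g\|
\leq\Big(1+\frac{1+2\delta}{\epsilon}\Big)
\Big(\frac{2}{\epsilon\delta\lambda_{\min}(a)}\Big)^{\frac n4}\|g\|.
\end{equation}
\end{Theorem}

\begin{Remark}
The bound does not depend on $\Omega$, $T$ or the upper bound of $a$. The
boundary need not be of class $C^2$, as it is in \cite{OZ}.
\end{Remark}

Our wording differs from that of \cite{OZ} in two places. The next two
propositions show that neither is a loss. They are not used in the proof of
theorem \ref{main}.

First, we have made explicit that $F^{-1}$ exists. This is equivalent to
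asking that $u\circ F^{-1}$ have a meaning.

\begin{Proposition}\label{inv}
Under condition \ref{cordes} the following are equivalent:
\begin{itemize}
\item[(i)] $F$ is invertible;
\item[(ii)] $\det\nabla F>0$ almost everywhere;
\item[(iii)] for every $g\in L^2(\Omega_T)$ there is a Borel function $v$ with
$u=v\circ F$ almost everywhere.
\end{itemize}
They hold if $\nabla F(\cdot,t)$ is continuous in $\Omega$ for almost every
$t$, and in particular if $a$ is smooth.
\end{Proposition}

\begin{Remark}
It is asserted in \cite{OZ}, without proof, that condition \ref{cordes} by
itself makes $F$ a homeomorphism. We do not prove that assertion, and we do
not know whether it holds for all measurable $a$. For time independent media
in the plane, $F$ is always a homeomorphism \cite{AN}.
\end{Remark}

Second, theorem 1.6 of \cite{OZ} lists only $\Omega,n,\delta,\epsilon$ as the
parameters of its constant. This is correct with $\|\hat g\|$ on the right, as
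\eqref{est} shows. With $\|g\|$ on the right, the factor
$\lambda_{\min}(a)^{-n/4}$, which does appear in theorem 1.1 of \cite{OZ},
cannot be omitted.

\begin{Proposition}\label{sharp}
Let $\Omega$ be the unit disc of $\R^2$ and $0<\kappa<1$. There are a time
independent medium with $\lambda_{\min}(a)=\kappa$ and a source $g\neq0$ such
that $F$ is bi-Lipschitz, condition \ref{cordes} holds with $\delta=1$ and
$\epsilon=4/7$, and
$\|D^2\hat u\|+\|\partial_t\hat u\|\geq\frac12\kappa^{-1/2}\|g\|$.
\end{Proposition}

\subsection{Literature and further remarks.}\label{lit}

The argument of \cite{OZ} has two parts. One solves the non-divergence form
equation $\partial_tv=\hat\sigma:D^2v+\hat g$, and one identifies $v\circ F$
with $u$ by the chain rule and uniqueness. We keep this plan, which is due to
Owhadi and Zhang and goes back to their elliptic paper \cite{OZ2}. Lemma
\ref{chain} below only justifies their chain rule for rough $F$.

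The difficulty is in the first part, for which \cite{OZ} quotes theorem 1.6.2
of Maugeri, Palagachev and Softova \cite{MPS}. That result belongs to the
theory of Cordes \cite{Co}, Talenti \cite{Ta} and Campanato \cite{Ca}. The
shortest proof of it that we know is due to Smears and S\"uli
\cite[section 2]{SS2}, who treat Hamilton--Jacobi--Bellman equations. It has
four steps:
\begin{enumerate}
\item solve the heat equation with $L^2$ bounds on $\partial_tv$ and $D^2v$,
by Galerkin's method and the Miranda--Talenti inequality;
\item multiply the equation by the weight
$(\delta\Tr[\hat\sigma]+1)/(\delta^2|\hat\sigma|^2+1)$;
\item show that the weighted operator is near the heat operator;
\item invert it by the Browder--Minty theorem (or, following Campanato, by a
contraction).
\end{enumerate}
We run the Galerkin argument of step 1 on the actual equation, and no
perturbation argument is left to do. What permits this is lemma \ref{bessel},
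a form of the Cordes inequality that contains neither the weight nor the time
derivative. The same lemma gives the bounds on $\sigma$ needed to change
variables.

The multiplier $-\Delta v$ and its use with Dirichlet eigenfunctions are
classical \cite{La}. For elliptic equations with Cordes coefficients it is
applied to the weighted equation in \cite{SS1}. In one space dimension it is
well known that integration by parts gives the parabolic $L^2$ estimate for
every measurable uniformly elliptic coefficient, see \cite{DL}. Dokuchaev
\cite{Do} combines energy estimates with a Neumann series under a different
condition. We have not seen it observed that the parabolic Cordes condition
makes the unweighted equation coercive. The other results of \cite{OZ} (the
time independent theorems, which have different hypotheses, the $L^p$ variants
and the finite element estimates) are not revisited here.

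\section{Proofs}

\subsection{Compensation.}\label{proof}

Apart from textbook facts (uniqueness in \eqref{weak}, the area formula,
approximation by smooth functions), we use one classical result about the
Laplacian, the Miranda--Talenti inequality \cite[chapter 3]{Gr}, \cite{SS1}:
if $\Omega$ is bounded and convex, $w\in H^1_0(\Omega)$ and
$\Delta w\in L^2(\Omega)$, then $w\in H^2(\Omega)$ and
\begin{equation}\label{MT}
\|D^2w\|_{L^2(\Omega)}\leq\|\Delta w\|_{L^2(\Omega)}.
\end{equation}

\begin{Lemma}\label{bessel}
Let $M$ be a symmetric matrix satisfying \eqref{C}. Then $\epsilon\leq1$, and
for every matrix $X$, with $p:=\delta M:X$,
\begin{equation}\label{key}
(\Tr[X]-p)^2\leq(1-\epsilon)\,(|X|^2+p^2).
\end{equation}
Moreover the eigenvalues of $\delta M$ lie in $[\epsilon/2,\,2/\epsilon]$.
\end{Lemma}

\begin{proof}
In the Euclidean space $\R^{n\times n}\times\R$ consider the vectors
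\[
E=(I,1),\qquad A=(\delta M,1),\qquad Y=(X,-p).
\]
We have $|E|^2=n+1$ and $A\cdot Y=0$, and \eqref{C} says that
$(E\cdot A)^2\geq(n+\epsilon)|A|^2$. So the component of $E$ orthogonal to $A$
has squared length at most $1-\epsilon$. Hence $\epsilon\leq1$ and
$(E\cdot Y)^2\leq(1-\epsilon)|Y|^2$, which is \eqref{key}. For
$X=\xi\otimes\xi$ with $|\xi|=1$, \eqref{key} reads $\epsilon(1+p^2)\leq2p$.
Thus $p=\delta\,\xi\cdot M\xi$ lies between $\epsilon/2$ and $2/\epsilon$.
\end{proof}

Let $S$ be the Hilbert space of those $v\in L^2(0,T;W^{2,2}_D)$ for which
$\partial_tv\in L^2(\Omega_T)$ and $v(\cdot,0)=0$, with squared norm
$\|D^2v\|^2+\|\partial_tv\|^2$.

\begin{Lemma}\label{galerkin}
Let $M$ be a measurable symmetric matrix field satisfying \eqref{C} almost
everywhere in $\Omega_T$, and let $f\in L^2(\Omega_T)$. There is $v\in S$ with
$\partial_tv=M:D^2v+f$ and
\begin{equation}\label{bounds}
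\|D^2v\|\leq\frac{2\delta}{\epsilon}\|f\|,\qquad
\|\partial_tv\|\leq\Big(1+\frac1\epsilon\Big)\|f\|.
\end{equation}
\end{Lemma}

\begin{proof}
Let $P_N$ be the orthogonal projection of $L^2(\Omega)$ onto the span of the
first $N$ Dirichlet eigenfunctions of $\Delta$. These belong to $W^{2,2}_D$,
and $M$ is bounded by lemma \ref{bessel}. So the linear system of ordinary
differential equations
\begin{equation}\label{ode}
\partial_tv_N=P_N\big(M:D^2v_N+f\big),\qquad v_N(\cdot,0)=0,
\end{equation}
has a solution $v_N\in S$ with values in that span. Put $q:=\Delta v_N$ and
$p:=\delta M:D^2v_N$. Integrating \eqref{key} with $X=D^2v_N$ and using
\eqref{MT} gives $\|q-p\|^2\leq(1-\epsilon)(\|q\|^2+\|p\|^2)$, that is,
\[
\epsilon\,(\|q\|^2+\|p\|^2)\leq2(p,q).
\]
Since $P_Nq=q$, multiplying \eqref{ode} by $-2\delta q$ and integrating gives
\[
\delta\|\nabla v_N(\cdot,T)\|_{L^2(\Omega)}^2+2(p,q)=-2\delta(f,q).
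\]
Therefore
\begin{equation}\label{energy}
\epsilon\,(\|q\|^2+\|p\|^2)\leq2\delta\|f\|\,\|q\|.
\end{equation}
The left side is at least $\epsilon\|q\|^2$ and at least
$2\epsilon\|p\|\|q\|$. So $\|q\|\leq2\delta\|f\|/\epsilon$ and
$\|p\|\leq\delta\|f\|/\epsilon$ (if $q=0$, \eqref{energy} gives $p=0$). By
\eqref{MT} and \eqref{ode}, $v_N$ satisfies \eqref{bounds}.

A subsequence converges weakly in $S$ to some $v$, which also satisfies
\eqref{bounds}. For $N\geq k$ we have $P_k(\partial_tv_N-M:D^2v_N-f)=0$. Let
$N\to\infty$, and then $k\to\infty$, to obtain the equation for $v$.
\end{proof}

Now assume condition \ref{cordes}. By lemma \ref{bessel} the eigenvalues of
$\sigma$ lie between $\epsilon/(2\delta)$ and $2/(\epsilon\delta)$. Hence
$\nabla F$ is bounded, and for almost every $t$ the map $F(\cdot,t)$ is
Lipschitz on $\overline\Omega$ and equal to the identity on $\partial\Omega$.
Also, for some constant $c$,
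\begin{equation}\label{J}
0<c\leq|\det\nabla F|=\Big(\frac{\det\sigma}{\det a}\Big)^{\frac12}
\leq\Big(\frac{2}{\epsilon\delta\lambda_{\min}(a)}\Big)^{\frac n2}.
\end{equation}
If $F$ is invertible, the area formula gives
\begin{equation}\label{area}
\|\psi\|^2=\int_{\Omega_T}(\psi\circ F)^2\,|\det\nabla F|,
\end{equation}
so $F$ and $F^{-1}$ preserve null sets and $L^2(\Omega_T)$.

\begin{Lemma}\label{chain}
Assume condition \ref{cordes} and let $F$ be invertible. For $v\in S$, the
function $v\circ F$ is the solution of \eqref{pde} with source
$(\partial_tv)\circ F-\sigma:(D^2v)\circ F$.
\end{Lemma}

\begin{proof}
By \eqref{J}, the area formula and the bound on $\nabla F$, composition with
$F(\cdot,t)$ is bounded on $H^1(\Omega)$, uniformly in $t$. It sends
$C_c^\infty(\Omega)$ to Lipschitz functions vanishing on $\partial\Omega$.
Hence $v\circ F\in L^2(0,T;H^1_0(\Omega))$.

It remains to check \eqref{weak}. Each of its terms is continuous in $v$ for
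the norm of $L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega))$. In that norm $v$
is a limit of functions $w\in C_c^\infty(\R^n\times(0,\infty))$: extend $v$ in
space, extend it by zero to $t<0$, delay it slightly in time, mollify and cut
off. So we may replace $v$ by such a $w$. As $w$ vanishes near $t=0$, we may
also take $\varphi\in C_c^\infty(\Omega_T)$.

Denote space-time mollification by a superscript $\rho$. For small $\rho$,
\eqref{F} gives $\partial_tF_i^\rho=\diiv(a\nabla F_i)^\rho$ on the support of
$\varphi$. The classical chain rule and integration by parts give
\[
-\int_{\Omega_T}(w\circ F^\rho)\,\partial_t\varphi
=\int_{\Omega_T}\varphi\,(\partial_tw)\circ F^\rho
-\sum_i\int_{\Omega_T}(a\nabla F_i)^\rho\cdot
\nabla\big(\varphi\,(\partial_iw)\circ F^\rho\big).
\]
By dominated convergence the identity holds without the superscripts. Since
\[
\sum_i a\nabla F_i\cdot\nabla\big(\varphi\,(\partial_iw)\circ F\big)
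=\nabla\varphi\cdot a\nabla(w\circ F)+\varphi\;\sigma:(D^2w)\circ F,
\]
this is \eqref{weak} with the stated source.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Take $v$ from lemma \ref{galerkin} with $M=\hat\sigma$ and $f=\hat g$. By
lemma \ref{chain}, $v\circ F$ solves \eqref{pde} with source $g$. By
uniqueness $v\circ F=u$, that is, $v=\hat u$. The first inequality of
\eqref{est} is \eqref{bounds}. The second follows from \eqref{J} and
\eqref{area}.
\end{proof}

\subsection{Invertibility.}

\begin{proof}[Proof of proposition \ref{inv}]
For almost every $t$, the map $F(\cdot,t)$ is Lipschitz and satisfies
\eqref{J}, so images and preimages of null sets are null. It is the identity
on $\partial\Omega$, so the formula for the degree of a Lipschitz map
\cite[chapter 5]{FG} reads
\begin{equation}\label{deg}
\sum_{x\in\Omega:\ F(x,t)=y}\operatorname{sign}\det\nabla F(x,t)
=\mathbf 1_\Omega(y)\qquad\text{for almost every }y\in\R^n.
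\end{equation}
If (ii) holds, the left side counts preimages, which gives (i). If $F(\cdot,t)$
is one-to-one off a null set, the sum has at most one term for almost every
$y$, which gives (ii). Clearly (i) implies (iii).

Assume (iii). The solutions $u$ are dense in $L^2(\Omega_T)$, because the
adjoint of $g\mapsto u$ is the solution operator of the backward problem, which
is one-to-one. The square integrable functions of the form $v\circ F$ make up a
closed subspace. Thus each coordinate $x_i$ has this form. So for almost every
$t$ the map $F(\cdot,t)$ is one-to-one off a null set, and (ii) follows.

Finally, if $\nabla F(\cdot,t)$ is continuous, then $\det\nabla F(\cdot,t)$ has
constant sign by \eqref{J}, and this sign is positive by \eqref{deg}.
\end{proof}

\subsection{Dependence of the constant on the medium.}

\begin{proof}[Proof of proposition \ref{sharp}]
With $r=|x|$ and $e=x/r$, define
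\[
\begin{array}{lll}
a=\kappa I, & F=x/\sqrt\kappa & \text{for }r<\kappa,\\[3pt]
a=r\big(\tfrac32I+\tfrac12\,e\otimes e\big), & F=x/\sqrt r
& \text{for }\kappa<r<1.
\end{array}
\]
Then $\lambda_{\min}(a)=\kappa$, and $F$ is a bi-Lipschitz map of the disc
fixing its boundary. The flux $a\nabla F$ equals $\sqrt\kappa\,I$ for
$r<\kappa$ and $\sqrt r\,(\frac32I-\frac12e\otimes e)$ for $r>\kappa$. Both
fields are divergence free, and both have normal component $\sqrt\kappa\,e$ on
$r=\kappa$. So $\diiv(a\nabla F)=0$ and \eqref{F} holds. The eigenvalues of
$\sigma$ are $(1,1)$ for $r<\kappa$ and $(\frac12,\frac32)$ for $r>\kappa$.
Hence \eqref{C} holds with $\delta=1$ and $\epsilon=4/7$, and $|\sigma|\leq2$.

Let $g$ be the indicator function of $\{r<\kappa\}$, where
$\det\nabla F=1/\kappa$. By the proof of theorem \ref{main},
$\hat g=\partial_t\hat u-\hat\sigma:D^2\hat u$. With \eqref{area} this gives
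\[
\kappa^{-1/2}\|g\|=\|\hat g\|\leq\|\partial_t\hat u\|+2\|D^2\hat u\|.
\qedhere
\]
\end{proof}

\end{document}
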